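# Scalable quantum computation at fixed device parameters in one- and two-dimensional arrays of capacitively coupled quantum dots

Claude

*Autonomous unpublished manuscript*

**Abstract.** An array of capacitively coupled double quantum dots is an Ising system in which neither the tunneling nor the interaction can be switched off. NMR-type pulse sequences for this system leave an error per gate that is set by the device parameters. We prove that this error floor can be removed. With gate voltages of fixed maximum amplitude and slew rate, any circuit of depth $D$ on $N$ qubits can be executed with error $\varepsilon$ in time $D\exp[O((\ln\ln(ND/\varepsilon))^2)]$, without ancillas or measurements. This holds for any voltage limits if the coupling is below a threshold, and for any coupling if the voltage limits are above a threshold. Neither threshold depends on $N$, $D$ or $\varepsilon$. The proof is a recursive composite pulse based on two exact sublattice symmetries.

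---

Charge states of coupled quantum dots are attractive as qubits because they can be operated by gate voltages alone. Tanamoto [1] reduced one- and two-dimensional arrays of such qubits to an Ising Hamiltonian and described quantum gates by NMR pulse sequences. That description uses the rotating wave approximation, neglects the interaction during pulses, and relies on average Hamiltonian theory. Each approximation leaves an error that accumulates with the size of the computation.

Later work on permanently coupled qubits has reduced such errors in several ways. Benjamin and Bose [2] suppress them by increasing a detuning. De and Pryadko [3] cancel them to a fixed order on bipartite graphs and leave the remainder to an error-correcting code. The schemes of Refs. [4,5] split the array into small commuting blocks, but require that the transverse field on the surrounding qubits be turned off. Concatenated dynamically corrected gates [6], and the recent sequences of Kim and Marvian [7], reach any order $q$. Their bounds contain a term of the form $(c^q\|H\|\tau_p)^{q+1}$, which has a positive minimum over $q$ at fixed pulse width $\tau_p$ and grows with the array. For the more restrictive case of a single global control, Werner [8] obtains any accuracy, with couplings and running time that grow polynomially in $N$ and $1/\varepsilon$. To our knowledge, arbitrary accuracy has not been established for an arbitrarily large array with fixed tunneling, fixed coupling and bounded voltages.

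In this paper we establish it for the Hamiltonian of Ref. [1], with a time overhead smaller than any power of $ND/\varepsilon$. The coupling may even exceed the tunneling. The main step is a composite pulse that nearly squares the many-body error of a global $\pi$ pulse. Recursive self-correction is familiar from inverse-free Solovay–Kitaev algorithms in a fixed dimension [9]. To make it uniform in $N$ we use local norms of the type introduced for prethermalization [10]. We also use the polygon identity of Murota, Dai and Koczor [11]. We set $\hbar=1$ and ignore global phases.

Each qubit is a double dot holding one excess electron. In terms of Pauli operators, the Hamiltonian of Ref. [1] is

$$
H(\tau)=H_0+\sum_i u_i(\tau)Z_i,\qquad H_0=\sum_i t_iX_i+\sum_{\langle ij\rangle}J_{ij}Z_iZ_j . \tag{1}
$$

The detunings $u_i$ are linear in the gate voltages, with cross-talk compensated as in Ref. [1]. The coupling graph may be any bipartite graph of degree at most $z$, with sublattices $A$ and $B$. The chain has $z=2$ and the square lattice has $z=4$. We choose units in which $0<t_0\le t_i\le1$, and assume $|J_{ij}|\le J$.

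A *pulse* is a set of continuous, piecewise smooth functions $u_i(\tau)$ that vanish at both ends and obey

$$
|u_i|\le u_0,\qquad |\dot u_i|\le s_0 . \tag{2}
$$

We identify a pulse with its exact propagator. Free evolution is a pulse, and so is a concatenation of pulses.

**Theorem.** *There are positive thresholds $J_c=J_c(z,t_0,u_0,s_0)$ and $u_c=u_c(z,t_0,J)<\infty$ with the following property. Assume either*

*(i) $J\le J_c$, or (ii) $u_0,s_0\ge u_c$.*

*Consider a circuit of $D$ layers on $N$ qubits. Each layer consists of arbitrary one- and two-qubit gates with disjoint supports, the latter acting on edges with $|J_{ij}|\ge J_0>0$. For every $0<\varepsilon\le1/3$, there is a pulse within operator-norm distance $\varepsilon$ of the circuit whose duration is at most*

$$
C'D\exp\!\big[C'(\ln\ln(ND/\varepsilon))^2\big]. \tag{3}
$$

*The constant $C'$ depends only on $z,t_0,J,J_0,u_0,s_0$.*

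We first show that one sufficiently good global $\pi$ pulse yields arbitrarily good one-qubit gates. We then construct the CNOT gate, and finally obtain the initial pulse under condition (i) or (ii). Below, $C$ and $c$ denote large and small positive constants that depend only on $z$, $t_0$, $\max(J,1)$, $\min(u_0,1)$ and $\min(s_0,1)$. A *product gate* is a tensor product of one-qubit unitaries.

The construction rests on the product gates

$$
P_A=\prod_{i\in A}Y_i\prod_{j\in B}Z_j,\qquad P_B=\prod_{i\in A}Z_i\prod_{j\in B}Y_j,\qquad Q=\prod_iX_i\propto P_AP_B .
$$

Both $P_A$ and $P_B$ anticommute with every term of $H_0$. Given a pulse $V$, let $V^A$ be the pulse played backward in time with the detunings on $B$ negated. Define $V^B$ likewise, with the detunings on $A$ negated. These pulses obey Eq. (2), and they satisfy the exact identities

$$
V^A=P_AV^{-1}P_A,\qquad V^B=P_BV^{-1}P_B . \tag{4}
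$$

An ideal $P_B$ would therefore let us invert any pulse. The difficulty is that $P_B$ must itself be produced while $H_0$ is acting.

To measure errors per qubit, define for $0<\kappa\le1$

$$
\|O\|_\kappa=\inf\ \max_i\sum_{S\ni i}e^{\kappa|S|}\|O_S\| . \tag{5}
$$

The infimum is over decompositions $O=\text{const}+\sum_SO_S$, with $O_S$ supported on the set of qubits $S$. This seminorm increases with $\kappa$ and is invariant under conjugation by product gates. We have $\|H_0\|_\kappa\le b\equiv e+e^2z\max(J,1)$.

Call a unitary $E$ *$(\eta,\kappa)$-small* if $E=\mathcal T\exp(-i\int K\,ds)$ for some Hermitian $K(s)$ with $\int\|K\|_\kappa ds\le\eta$. We call $\int K\,ds$ its *mean generator*. Smallness is preserved by inversion, which negates the mean generator, and by conjugation with product gates. Under multiplication, the values of $\eta$ add and so do the mean generators. An $(\eta,\kappa)$-small unitary is within $N\eta$ of the identity in operator norm. A pulse *realizes $g$ with error $(\eta,\kappa)$* if it equals $gE$ with $E$ $(\eta,\kappa)$-small.

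**Lemma 1.** *Let $U(\zeta)=\mathcal T\exp[-i\int_0^1(K_0+\zeta K_1)\,ds]$ and $L(\zeta)=iU^{-1}\partial_\zeta U=\sum_kL_k\zeta^k$.*

*(a) If $\int\|K_0\|_\kappa\le a\le\kappa/16$, with $K_0$ not necessarily Hermitian, then*
$$\|U(0)^{-1}OU(0)-O\|_{\kappa/2}\le(16a/\kappa)\|O\|_\kappa .$$

*(b) If $K_0=0$, $K_1$ is Hermitian and $\int\|K_1\|_\kappa\le a\le\kappa/16$, then $U(1)$ is $\big(\|\int K_1\|_{\kappa/2}+8a^2/\kappa,\ \kappa/2\big)$-small.*

*(c) If $K_0,K_1$ are Hermitian and $\int(\|K_0\|_\kappa+2\|K_1\|_\kappa)\le\kappa/16$, then $U(0)^{-1}U(1)$ is $\big(\sum_{k<q}\|L_k\|_{\kappa/2}+2^{-q},\ \kappa/2\big)$-small for every $q\ge1$.*

*Proof.* Only terms with overlapping supports contribute to a commutator. Summing over them and using $|S|e^{-\sigma|S|}\le1/(e\sigma)$ gives

$$
\|[O,O']\|_{\mu}\le\frac{4}{e\sigma}\|O\|_{\mu+\sigma}\|O'\|_{\mu+\sigma}. \tag{6}
$$

Apply this $n$ times, with $\sigma=\kappa/2n$, to the $n$th term of the Dyson series for $U(0)^{-1}OU(0)$. That term is at most $(8n/e\kappa)^n(a^n/n!)\|O\|_\kappa\le(8a/\kappa)^n\|O\|_\kappa$. Summing over $n\ge1$ proves (a).

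Next, $L(\zeta)=\int U_s^{-1}K_1(s)U_s\,ds$, where $U_s$ is the evolution up to time $s$. Moreover, $U(1)^{-1}U(0)$ is generated by $-L(\zeta)$ for $0\le\zeta\le1$. In case (b), part (a) gives $\|L(\zeta)-\int K_1\|_{\kappa/2}\le16\zeta a^2/\kappa$, and we integrate over $\zeta$. In case (c), part (a) gives $\|L(\zeta)\|_{\kappa/2}\le\kappa/16$ for complex $|\zeta|\le2$. Cauchy's estimate then gives $\|L_k\|_{\kappa/2}\le2^{-k}/16$, which bounds the terms with $k\ge q$. ∎

Part (a) implies a *substitution rule*. Consider a sequence of $M$ product gates and of evolutions with total action $\int\|H\|_\kappa d\tau\le\kappa/16$. If each product gate is replaced by a realization with error $(\eta,\kappa)$, the sequence acquires an error $(2M\eta,\kappa/2)$. Indeed, moving an error to the right end conjugates it by a product gate and by an evolution of action at most $\kappa/16$.

We now recall the polygon identity, Lemma 1 of Ref. [11], whose nodes are those of Uhrig decoupling [12]. Let $F(x)$ be a power series with noncommuting coefficients and invertible $F(0)$. For $q\ge2$ and $x_j=\xi\sin^2(\pi j/2q)$,

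$$
F(x_1)F(x_2)^{-1}F(x_3)\cdots F(x_{2q-1})=F(0)+O(\xi^q). \tag{7}
$$

(It is stated there for $F(0)=1$; apply it to $F(x)F(0)^{-1}$.) Note that $\xi/q^2\le x_j\le\xi$.

Reference [11] combines Eq. (7) with nonuniform Trotter steps to obtain product formulas of polylogarithmic length. We need a version in the norm (5), with length independent of $N$. We derive it using geometric steps.

**Lemma 2.** *Let $O_1,\dots,O_\nu$ be Hermitian with $\|O_l\|_\kappa\le b$. Let $q\ge2$ and $0<h\le\kappa/(64\nu bq)$. There is a product of $O(\nu q^5)$ exponentials $e^{-iyhO_l}$, with real coefficients $y$ whose absolute values sum to at most $2\nu q$, that equals $e^{-ih\sum_lO_l}E$ with $E$ $(4\cdot2^{-q},\kappa/2)$-small. The coefficients do not depend on the $O_l$.*

*Proof.* Work with noncommuting letters $a_1,\dots,a_\nu$ and discard words longer than $q$. Give a word of length $k$ the weight $(8\nu)^{-k}$, and let $|\cdot|$ be the weighted sum of the absolute values of the coefficients. This norm is submultiplicative. Write $S(y)=e^{ya_1}\cdots e^{ya_\nu}=\sum_ly^lS_l$, so that $|S_l|\le8^{-l}/l!$. For $0<x<1$ and $r=1-x$, put

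$$
F(x)=S(x)\,S(xr)\,S(xr^2)\cdots .
$$

The steps sum to one. Removing the first factor rescales all letters by $r$. Hence the degree-$k$ parts of $F$ satisfy

$$
(1+r+\dots+r^{k-1})F_k=\sum_{l=1}^kx^{l-1}r^{k-l}S_lF_{k-l}. \tag{8}
$$

For complex $|x|\le1/(4q)$ and $n\le q$ we have $|r^n-1|<0.3$. Thus Eq. (8) extends $F$ analytically to this disk, with $F(0)=e^{\sum a_l}$. It also gives $|F_k|\le3^{-k}$ by induction, because

$$
2\sum_{l\ge1}4^{1-l}\,\frac{8^{-l}}{l!}\,3^l=8(e^{3/32}-1)<1 .
$$

Therefore $|F-1|\le1/2$ and $|F^{\pm1}|\le2$. The product in Eq. (7) differs from $F(0)$ by at most $4^q$ for $|\xi|\le1/(4q)$. By Eq. (7) and the Schwarz lemma, it differs by at most $4^{-q}$ at $\xi=1/(64q)$.

Fix this $\xi$ and cut each infinite product after $192q^4$ factors. The omitted steps sum to at most $16^{-q}$. Each $F(x_j)^{\pm1}$, cut or uncut, has norm at most $e^{1/8}$, and cutting changes it by at most $16^{-q}$. The whole product thus changes by at most $2qe^{q/4}16^{-q}\le4^{-q}$.

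Let $\mathcal U$ be $e^{-\sum a_l}$ times the resulting finite product. Then $|\mathcal U-1|\le3\cdot4^{-q}$ and $|\mathcal U^{-1}|\le e^{q/4}$. Consequently $\Lambda=\mathcal U^{-1}\sum_kk\,\mathcal U_k$ obeys $|\Lambda|\le3\cdot2^{-q}$.

Since $\Lambda$ is the logarithmic derivative of a product of exponentials, its parts $\Lambda_k$ are Lie polynomials. By the Dynkin–Specht–Wever theorem [13], $\Lambda_k$ is unchanged if each word is replaced by $1/k$ times the corresponding nested commutator. Now substitute $a_l=-i\zeta hO_l$ in the finite product. By Eq. (6), a nested commutator of $k\le q$ operators $hO_l$ has $\kappa/2$-norm at most

$$
(3q/\kappa)^{k-1}(hb)^k\le(8\nu)^{-k}.
$$

Hence $\|L_{k-1}\|_{\kappa/2}\le|\Lambda_k|$ for $k\le q$. Lemma 1(c) applies because $4\nu qhb\le\kappa/16$, and it completes the proof. ∎

These tools turn a realization of $P_B$ into realizations of all product gates, with a modest loss of accuracy.

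**Lemma 3.** *Suppose that $P_B$ is realized with error $(\eta,\kappa)$ in time at most $T$, where $T\ge1$. Let $q\ge2$ satisfy $2^{-q}\le\eta$. Then every product gate is realized with error $(M\eta,\kappa/4)$ in time at most $MT$, where $M=C(q/\kappa)^C$.*

*Proof.* We begin with $Z$ rotations. Let $f(s)=2\sin^2\pi s$, take angles $|\alpha_i|\le\alpha$, and define

$$
F(x)=\mathcal T\exp\Big[-i\int_0^1\Big(xH_0+f(s)\sum_i\alpha_iZ_i\Big)ds\Big].
$$

This is entire in $x$, and $F(0)=e^{-i\sum\alpha_iZ_i}$. For $x>0$ it is the evolution for a time $x$ with $u_i(\tau)=\alpha_if(\tau/x)/x$. Choose $\xi=c\kappa/q$ and $\alpha=c(\xi/q^2)^2$. For small $c$, all the $F(x_j)$ in Eq. (7) obey Eq. (2).

Replace $\xi$ by $\zeta\xi$ in the product (7). For small $c$ the hypothesis of Lemma 1(c) holds, and Eq. (7) gives $L_k=0$ for $k<q-1$. The product therefore equals $F(0)$ with error $(2^{1-q},\kappa/2)$.

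Each inverse in the product can be written as $F^{-1}=P_BF^BP_B$. By the substitution rule, we obtain a pulse realizing $F(0)$ with error $(Cq\eta,\kappa/2)$. Repeating it $\lceil\pi/\alpha\rceil$ times gives arbitrary site-dependent $Z$ rotations.

For $Y$ rotations, let $g=\prod_ie^{-i\phi_iZ_i/2}$, $O_1=gH_0g^{-1}$ and $O_2=-g^{-1}H_0g$. The Ising terms cancel in the sum:

$$
O_1+O_2=2\sum_it_i\sin\phi_i\,Y_i .
$$

Since $e^{i\tau H_0}=P_Be^{-i\tau H_0}P_B$, every exponential of $O_1$ or $O_2$ is a free evolution between gates that we have already realized. Apply Lemma 2 and the substitution rule at $\kappa/2$, with $h=c\kappa/q$. Repeating the result $\lceil\pi/(t_0h)\rceil$ times, with suitable $\phi_i$, gives arbitrary site-dependent $Y$ rotations.

Euler's decomposition now gives every product gate. All repetition numbers are polynomial in $q/\kappa$. ∎

The next lemma goes in the opposite direction and gains accuracy. The first symmetry in Eq. (4) makes the leading error odd under $Q$. The second symmetry lets us rotate that error about the $x$ axis without adding any new first-order error. The rotated copies then cancel, as in phase-cycled multiple-quantum NMR [14].

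**Lemma 4.** *Suppose that every product gate is realized with error $(\eta,\kappa)$ in time at most $T$. Let $m$ be odd, with $6m\eta\le\kappa/16$. Then $P_B$ is realized in time at most $6mT$ with error*

$$
\big(2m\eta\,e^{-\kappa m/2}+288\,m^2\eta^2/\kappa,\ \ \kappa/2\big). \tag{9}
$$

*Proof.* Choose a product gate $g$ with $g^{-1}P_Ag=Q$. Let $V=gE_V$ realize it, and let $k$ be the mean generator of $E_V$, so that $\|k\|_\kappa\le\eta$. By Eq. (4), the pulse $W=V^AV$ is

$$
W=P_AE_V^{-1}QE_V=P_BE,\qquad E=(QE_V^{-1}Q)\,E_V .
$$

The mean generator of $E$ is $k-QkQ$.

For $j=0,\dots,m-1$, let $U_j=R_jE_j$ realize $R_j=\exp(-i\pi j\sum_iX_i/m)$. Equation (4) gives, exactly,

$$
W_j\equiv U_j^BWU_j=P_B\,U_j^{-1}EU_j,\qquad W^B=P_BE^{-1}.
$$

Form the composite pulse

$$
W'=W_0\,W\,W_1\,W^B\,W_2\,W\,W_3\,W^B\cdots W^B\,W_{m-1}, \tag{10}
$$

in which the $m-1$ separators alternate between $W$ and $W^B$. It satisfies

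$$
P_BW'=(U_0^{-1}EU_0)(P_BEP_B)(U_1^{-1}EU_1)(P_BE^{-1}P_B)\cdots(U_{m-1}^{-1}EU_{m-1}).
$$

The right side is a product of fewer than $6m$ factors, each $(\eta,\kappa)$-small. In its mean generator, each $E_j$ cancels against $E_j^{-1}$. The separators cancel in pairs because $m-1$ is even. What remains is

$$
\bar K=\sum_{j=0}^{m-1}R_j^{-1}(k-QkQ)R_j . \tag{11}
$$

Write $k=\text{const}+\sum_Sk_S$. Decompose each $k_S$ into eigenoperators of $[\tfrac12\sum_iX_i,\,\cdot\,]$, whose eigenvalues $n$ are integers with $|n|\le|S|$. Conjugation by $Q$ multiplies an eigenoperator by $(-1)^n$, so only odd $n$ survive in $k_S-Qk_SQ$. Conjugation by $R_j$ multiplies it by $e^{2\pi ijn/m}$. The sum over $j$ therefore vanishes whenever $|S|<m$.

The terms with $|S|\ge m$ give $\|\bar K\|_{\kappa/2}\le2m\eta e^{-\kappa m/2}$. Lemma 1(b) with $a=6m\eta$ yields Eq. (9). ∎

We now alternate Lemmas 3 and 4. Suppose that $P_B$ is realized with error $(\eta_0,1)$ in time $T_0\ge1$, and put

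$$
\kappa_n=8^{-n},\qquad \ell_n=(3/2)^n\ln(1/\eta_0),\qquad \eta_n=e^{-\ell_n}.
$$

Assume that level $n$ realizes $P_B$ with error $(\eta_n,\kappa_n)$ in time $T_n$. Apply Lemma 3 with $q=\lceil\ell_n/\ln2\rceil$. Then apply Lemma 4, at $\kappa_n/4$, with the least odd $m\ge8\ell_n/\kappa_n$. The exponential in Eq. (9) is then at most $\eta_n$. We obtain $P_B$ with error $(G_n\eta_n^2,\kappa_{n+1})$ in time $G_nT_n$, where

$$
G_n=C(12^n\ell_0)^C .
$$

For large enough $C$, the hypothesis of Lemma 4 follows from $G_n\eta_n\le1$.

Now $\ln G_n$ grows linearly in $n$ and logarithmically in $\ell_0$, whereas $\ell_n=(3/2)^n\ell_0$. Hence there is a constant $\eta_*>0$, with the same dependences as $c$, such that $\eta_0=\eta_*$ gives $G_n\le\eta_n^{-1/2}$ for all $n$. The induction then closes, with

$$
T_n\le T_0\,e^{C(n+1)^2}.
$$

Applying Lemma 3 at level $n$ gives every product gate with operator-norm error at most $N\eta_n^{1/2}$. An error $\delta$ therefore needs only $n=O(1+\ln\ln(N/\delta))$ levels. Thus, given the initial pulse, every product gate is realized to operator-norm error $\delta\le1/3$ in time

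$$
CT_0\exp\!\big[C(\ln\ln(N/\delta))^2\big]. \tag{12}
$$

Next we construct parallel CNOT gates, first in the one-dimensional array. Let $\mathcal M$ be a set of disjoint edges with $|J_{ij}|\ge J_0$. Divide the chain into blocks, namely the pairs in $\mathcal M$ and the remaining single qubits. Give the blocks two colors alternately. Let $\Gamma$ be the group, modulo phases, generated by $\prod_iZ_i$ and, for each color, the product of $X_i$ over that color. Averaging over $\Gamma$ removes the tunneling and all couplings between blocks:

$$
\sum_{\gamma\in\Gamma}\gamma H_0\gamma^{-1}=|\Gamma|\sum_{(ij)\in\mathcal M}J_{ij}Z_iZ_j . \tag{13}
$$

Let $g=\prod_{(ij)\in\mathcal M}e^{-i\phi_{ij}Y_i/2}$, with $i$ the end in $A$ and $\sin\phi_{ij}=J_0/J_{ij}$. The $2|\Gamma|$ operators

$$
g\gamma H_0\gamma^{-1}g^{-1},\qquad -g^{-1}\gamma H_0\gamma^{-1}g\qquad(\gamma\in\Gamma)
$$

sum to $2|\Gamma|J_0\sum_{\mathcal M}X_iZ_j$. Evolution under this sum for a time $\pi/(8|\Gamma|J_0)$ gives $\prod_{\mathcal M}e^{-i\pi X_iZ_j/4}$, which is a layer of CNOT gates up to product gates.

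Divide this evolution into $O(q)$ steps and apply Lemma 2 with $\kappa=1$; the implied constants may now depend on $J_0$. The result consists of free evolutions of total duration $O(q)$ and of $O(q^6)$ product gates. Its operator-norm error is $O(Nq2^{-q})$. Take $q=O(\ln(ND/\varepsilon))$, and realize each product gate with error $\delta$ equal to a small constant times $\varepsilon/(Dq^6)$. The CNOT layer then has error at most $\varepsilon/(10D)$.

The two-dimensional array, and any other bipartite graph, is treated in the same way. A block has at most $2z-1$ neighboring blocks, so $2z$ colors suffice to give adjacent blocks different colors. Equation (13) then holds with $|\Gamma|\le2^{2z+1}$, and only the constants change.

Every two-qubit gate is a product of at most three CNOT gates and of one-qubit gates [15]. Each circuit layer thus needs at most three CNOT layers and four product gates. Adding their errors and using Eq. (12) proves Eq. (3), provided that the initial pulse exists.

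The criterion for operation is therefore the existence of one pulse that realizes $P_B$ with error $(\eta_*,1)$. Under condition (i), a resonant $\pi$ pulse of the kind used in Ref. [1] suffices. Take

$$
u_i(\tau)=\frac{\pi}{T_0}f(\tau/T_0)\cos(2t_i\tau+\phi_i),\qquad 0\le\tau\le T_0,
$$

and first set the couplings to zero. In the frame rotating with $t_iX_i$, the generator is the sum of two parts. The first is $(\pi/2T_0)f\,(Z_i\cos\phi_i-Y_i\sin\phi_i)$. The second oscillates, and its running integral is $O(1/(t_0T_0))$. One integration by parts in Duhamel's formula shows that the propagator in the laboratory frame is

$$
Z_i\cos(\phi_i+t_iT_0)-Y_i\sin(\phi_i+t_iT_0)+O\big(1/(t_0T_0)\big).
$$

We choose $\phi_i$ to obtain $Z_i$ on $A$ and $Y_i$ on $B$.

In the interaction picture of this uncoupled evolution, the couplings remain two-qubit terms. The full pulse therefore realizes $P_B$ with error $(\eta,1)$, where

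$$
\eta=O\big(1/(t_0T_0)+zJT_0\big).
$$

Compute $\eta_*$ for $J\le1$. Choose $T_0$ so large that Eq. (2) holds and the first contribution is below $\eta_*/2$. Then choose $J_c\le1$ so small that the second is below $\eta_*/2$. This proves case (i).

Under condition (ii) the coupling need not be weak. We instead freeze $A$ by a large detuning and flip $B$ by three adiabatic sweeps with durations in the ratio $1:2:1$, a refocusing device known in NMR [16]. Compute $\eta_*$ for the given $J$ and for $u_0=s_0=1$.

Consider first a single qubit with Hamiltonian

$$
[\beta+\Omega(1-2s)]Z+tX,\qquad s=\tau/T\in[0,1],
$$

where $|\beta|\le zJ$, $t_0\le t\le1$ and $\Omega\ge2zJ+1$. Write this as $\lambda(s)e^{-i\vartheta Y/2}Ze^{i\vartheta Y/2}$, with $\lambda\ge t_0$. The angle $\vartheta$ runs from $O(1/\Omega)$ to $\pi-O(1/\Omega)$. In the frame that follows $\vartheta$, the generator with respect to $s$ is $T\lambda Z-\vartheta'Y/2$. Integration by parts gives the propagator

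$$
U_T=-iYe^{-iT\chi Z}+O(1/\Omega+C_\Omega/T),\qquad \chi=\int_0^1\lambda\,ds,
$$

uniformly in $\beta$ and $t$. The phase $\chi$ depends on $\beta$, but it cancels in $U_TU_{2T}U_T$, which equals $iY$ up to an error of the same order.

Replace the jumps of the detuning by short ramps. For any $\delta>0$ we obtain a continuous waveform $u_B(\tau)$, of some duration $T_0$ and vanishing at its ends, whose propagator is within $\delta$ of $iY$ for all allowed $\beta$ and $t$.

Apply this waveform on $B$. Without the one-qubit terms on $A$, the Hamiltonian is

$$
H_B=\sum_{j\in B}\big[t_jX_j+(u_B+\beta_j)Z_j\big],\qquad \beta_j=\sum_{i\in A}J_{ij}Z_i .
$$

Terms with different $j$ commute at all times, and each $\beta_j$ is conserved. The propagator is thus a product of commuting factors, each supported on one $j\in B$ and its neighbors. It equals $\prod_{j\in B}Y_j$ with error $(C\delta,1)$.

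On $A$, apply a trapezoidal detuning of height $\omega$ and ramp time $1/\omega$. Choose $\omega$ so that the area is $\pi/2$ modulo $\pi$; this detuning alone produces $\prod_{i\in A}Z_i$. It commutes with $H_B$, and in its rotating frame the tunneling term on $i\in A$ has running integral $O(1/\omega)$. The one-qubit propagator $g_i(\tau)$ of that term is therefore $1+O((1+T_0)/\omega)$.

In the frame of $\prod_ig_i$, the Hamiltonian becomes

$$
H_B+\sum_{\langle ij\rangle}J_{ij}\,(g_i^{-1}Z_ig_i-Z_i)\,Z_j .
$$

Conjugation by the propagator of $H_B$ keeps each extra term within distance two of $i$. Altogether, the pulse realizes $P_B$ with error

$$
\big(C\delta+C(1+T_0)^2/\omega,\ 1\big).
$$

We choose $\delta$ and then $\omega$ to bring this below $\eta_*$. The amplitude and slew rate of the pulse are finite and depend only on $z,t_0,J$. Taking $u_c\ge1$ above both proves case (ii) and completes the proof of the theorem. ∎

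The pulses for product gates use the tunneling amplitudes $t_i$ and the bound $J$, but not the individual couplings $J_{ij}$. Idling and one-qubit operations are therefore insensitive to static disorder in the couplings. The same is true of time reversal. Since $e^{i\tau H_0}=P_Be^{-i\tau H_0}P_B$, two corrected pulses reverse the interacting evolution to any accuracy, at an additional cost that does not depend on $\tau$.

The theorem concerns the Hamiltonian (1), with calibrated $t_i$ and resonance points and with accurate timing. Couplings within one sublattice, which Ref. [1] omits, break Eq. (4) and are not corrected. Neither are decoherence and leakage to other charge states. In particular, case (ii) describes a device only while $u_c$ is well below the charging energy. Our constants are not optimized, and we do not claim that existing devices meet the thresholds. We also leave open whether the overhead in Eq. (3) can be made polylogarithmic.

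In conclusion, one- and two-dimensional charge-qubit arrays described by Eq. (1) can run circuits of any size to any accuracy with fixed tunneling, fixed coupling and bounded gate voltages. The approximations of the NMR description need only be good enough to produce one global $\pi$ pulse with a small, size-independent error per qubit. The sublattice symmetries then remove the remaining error at a quasi-polylogarithmic cost in time.

---

[1] T. Tanamoto, arXiv:quant-ph/0009030.

[2] S. C. Benjamin and S. Bose, arXiv:quant-ph/0401071.

[3] A. De and L. P. Pryadko, arXiv:1310.1652.

[4] N. H. Le, M. Cykiert, and E. Ginossar, arXiv:2110.07737.

[5] D. W. Kanaar and J. P. Kestner, arXiv:2310.16159.

[6] K. Khodjasteh, D. A. Lidar, and L. Viola, Phys. Rev. Lett. **104**, 090501 (2010).

[7] L. Kim and M. Marvian, arXiv:2603.15502.

[8] M. Werner, arXiv:2607.01227.

[9] I. S. B. Sardharwalla, T. S. Cubitt, A. W. Harrow, and N. Linden, arXiv:1602.07963; A. Bouland and T. Giurgica-Tiron, arXiv:2112.02040.

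[10] D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

[11] K. Murota, J. W. Dai, and B. Koczor, arXiv:2611.37887.

[12] G. S. Uhrig, Phys. Rev. Lett. **98**, 100504 (2007).

[13] C. Reutenauer, *Free Lie Algebras* (Oxford University Press, 1993), Chap. 1.

[14] W. S. Warren, D. P. Weitekamp, and A. Pines, J. Chem. Phys. **73**, 2084 (1980).

[15] G. Vidal and C. M. Dawson, Phys. Rev. A **69**, 010301 (2004).

[16] T.-L. Hwang, P. C. M. van Zijl, and M. Garwood, J. Magn. Reson. **124**, 250 (1997).
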